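\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\pt}{{p^\frown t}}

\title{Strong cardinals from the Solovay sequence\\ of a derived model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
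\maketitle

\begin{abstract}
Sargsyan proved that if $\theta_0<\Theta$ holds in the derived model at a stationary class of limits of Woodin cardinals, then some inner model has a proper class of Woodin cardinals and a strong cardinal. We extend this to every member of the Solovay sequence. If $\theta_\alpha<\Theta$ holds stationarily often, then some inner model has a proper class of Woodin cardinals and $1+\alpha$ strong cardinals. One suitably closed derived model already suffices. Together with a theorem of Woodin this gives an equiconsistency for each $\alpha\le\omega$. The proof uses no fine structure, no mouse capturing and no smallness assumption.
\end{abstract}

Woodin showed that each strong cardinal below a limit $\lambda$ of Woodin cardinals lengthens the Solovay sequence of the derived model at $\lambda$ (see \cite{DMT}). Converses have come from translation procedures, which turn iteration strategies into extenders. Steel \cite{DMATM} and Zhu \cite{Zhu} used them to realize models of $AD^+$ as derived models of mice. Sargsyan \cite{Sa} found a local procedure which produces one strong cardinal below a \emph{proper class} of Woodin cardinals, and so answered a question of Wilson. M\"uller \cite{Mu} carried his procedure through $\omega$ levels. She obtains a limit of Woodin and strong cardinals, but no Woodin cardinals above that limit. As far as we know, the exact result with a proper class of Woodin cardinals was known only for $\theta_0$.

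We prove it for every $\theta_\alpha$ (Theorem \ref{main}). Instead of translating a mouse, we build a set of ordinals from a long sequence of sufficiently high degrees. Two such sequences can be made equal by iteration, so what the future adds to an initial segment is ordinal definable from that segment. These predictions define candidate extenders. If a candidate fails to be an extender, we make the least failure the next piece of the construction, and an elementary embedding shows that this cannot go on forever.

Several ingredients are borrowed. Reading extenders off a canonical operator is the idea of \cite{DMATM} and \cite{Sa}. Lemma \ref{cone} is the genericity iteration familiar from the analysis of $\HOD^{L[x,G]}$ in \cite{StW}. Long generic sequences occur in the work of Trang and Woodin on Solovay measures \cite{Tr}, and our use of iterated hulls follows \cite{TF}. The least-failure argument is Laver's \cite{Lav}. Our model is not presented as a premouse, and we do not settle the case of $AD_\R$ (Question \ref{open}).

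\section{Ample sets}

In this section there is a proper class of Woodin cardinals, $\alpha$ is a countable ordinal, and $A$ is a universally Baire (uB) set of reals. We write $A^u$ for the preimage of $A$ under the continuous function coded by $u$. We use four standard results, due mainly to Martin, Steel and Woodin. See \cite{DMT,La} for the first three and \cite{CK} for the last.

\begin{itemize}
\item[(F1)] If $B$ is uB then $L(B,\R)\models AD^+$. The theory of this model, with $B$ and reals as parameters, is uB and is unchanged by forcing. The uB sets are closed under countable joins and projective definitions, and uB relations have uB uniformizations.
\end{itemize}
A \emph{level} is a model $L(B,\R)$ with $B$ uB and $A\in L(B,\R)$. The levels are wellordered by inclusion, and each is ordinal definable (OD) in the larger ones. A \emph{fact} about a real $x$ is a statement of the form ``some level satisfies $\varphi(A,x)$''. The \emph{rank} of a true fact is the least such level.
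\begin{itemize}
\item[(F2)] Facts are absolute between generic extensions. For each $\gamma$ there is a tree projecting to the set of true facts in all extensions by posets of size at most $\gamma$.
\end{itemize}
A limit $\lambda$ of Woodin cardinals is \emph{closed} if for all $\gamma<\lambda$, every ${<}\lambda$-uB set in $V^{\Col(\omega,\gamma)}$ is uB. The closed cardinals form a club class.
\begin{itemize}
\item[(F3)] The derived model $D_\lambda=L(\R^*,\Hom^*)$ satisfies $AD^+$, and $\Hom^*$ is the collection of its Suslin co-Suslin sets. Its true $\Sigma^2_1$ statements about members of $\Hom^*$ have witnesses in $\Hom^*$. If $\lambda$ is closed, $D_\lambda$ is correct about facts.
\item[(F4)] Assume $AD^++V=L(\pow(\R))$, and let $S$ be a set of ordinals. Every $\mathrm{OD}_S$ set of reals has an $\mathrm{OD}_S$ $\infty$-Borel code.
\end{itemize}
Two consequences of (F4) will be used. A set of ordinals which is OD from $S$ and a real $x$ can be computed in $\HOD_S[x]$, uniformly in $x$. Also, for countable $\eta$, an $\mathrm{OD}_S$ property of $\HOD_S$-generic filters on $\Col(\omega,\eta)$ which is unaffected by finite changes holds for all of them or for none. We call this the \emph{0--1 law}.

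A \emph{presentation} is a selfdual uB set $A$ which, in $L(A,\R)$, has an $\infty$-Borel code that is OD from $A$. Any uB set becomes a presentation when joined with its complement and a suitable real.

A \emph{parameter} is a sequence $p=\langle t_i:i<\ell\rangle$ with $\ell\le 1+\alpha$, where $t_i$ is a countable family of sets of reals, each Wadge reducible to $A$ and OD from $p\rest i$ in $L(A,\R)$. It is \emph{short} if $\ell<1+\alpha$. Each $t_i$ is wellordered by the order of definability. Thus $p$ is interdefinable with a set of ordinals, and it is coded by a real relative to $A$.

For $Z\in\HC$ let $H_p(Z)$ be the union, over all levels, of $\HOD_{p,Z}\cap\HC$. We wellorder it by the first level of appearance and then by definability. Let $H^\xi_p(Z)$ be the union over the levels strictly below $\xi$. By (F3), $H_p(Z)$ agrees with $\HOD_{p,Z}\cap \HC$ as computed in $D_\lambda$, for closed $\lambda$.

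\begin{definition}\label{ample}
A presentation $A$ is \emph{$\alpha$-ample} if the following hold whenever $p$ is short and $F$ is a set of reals which is OD from $p$ in some level.
\begin{enumerate}
\item $F$ is Wadge reducible to $A$ and is OD from $p$ in $L(A,\R)$.
\item For some real $z$, $F$ has a semiscale whose prewellorders are $z$-sections of sets that are OD from $p$ in $L(A,\R)$.
\end{enumerate}
\end{definition}

Clause 1 is the negation of a fact, and given clause 1, clause 2 is a statement about $L(A,\R)$. So ampleness is generically absolute. It also passes to Wadge equivalent presentations. By clause 1, $H_p(Z)$ is computed in $L(A,\R)$ when $p$ is short.

We apply these notions to uncountable objects by passing to a collapse. The results will always be unaffected by finite changes of the generic, and so will belong to $V$.

\begin{theorem}\label{sec1}
Suppose there is an $\alpha$-ample set. Then there is an inner model of ZFC with a proper class of Woodin cardinals and a set of strong cardinals above $\alpha$ of order type $1+\alpha$. If $V$ is a $\Col(\omega,\gamma)$-extension of $V_0$, the model can be taken to be an inner model of $V_0$.
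\end{theorem}

The proof occupies the rest of this section. Fix an $\alpha$-ample $A$ of least Wadge rank. From now on, presentations are Wadge equivalent to $A$.

\subsection{Moves and backgrounds}

A \emph{closure operator} assigns to each countable set of ordinals $a$ a wellordered transitive set $H(a)$, with $a\in H(a)$ and $\omega_1\subseteq H(a)\subseteq \HC$, such that:
\begin{itemize}
\item[(C1)] $H(a)\cap V_\eta$ is a countable model of ZFC for unboundedly many $\eta<\omega_1$;
\item[(C2)] $H(a)[g]=H(a,g)$ whenever $g$ is generic over $H(a)$ for a poset in $H(a)$;
\item[(C3)] $H(b)\subseteq H(a)$ for $b\in H(a)$, and for $\eta<\omega_1$ the map sending $b\in H(a)\cap V_\eta$ to the wellordered set $H(b)\cap V_\eta$ belongs to $H(a)$.
\end{itemize}
By (F4), both $H_p$ and $H_A(a)=\HOD^{L(A,\R)}_{A,a}\cap\HC$ are closure operators.

Fix a closure operator $H$. A \emph{move} is a pair $(a,\eta)$ with $a\subseteq\eta$ and $\omega\le\eta<\omega_1$. Its \emph{sets of reals} are the sets $\sigma=\R\cap H(a)[g]$, for $g\subseteq\Col(\omega,\eta)$ generic over $H(a)$. Two moves are \emph{equivalent} if they have a set of reals in common. For a real $x$, put $x^+=(x,\omega_1^{H(x)})$.

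A \emph{position} is a pair $Z=(X,c)$, where $c$ is a countable set of ordinals with a largest element $\nu(Z)$ and $X\subseteq\nu(Z)$. For $\nu\in c$ put $Z\rest\nu=(X\cap\nu,c\cap(\nu+1))$. A \emph{state} is a pair $s=(p,Z)$. We write $\nu(s)=\nu(Z)$ and $H(s)=H_p(Z)$, and similarly $H^\xi(s)$. A move $(a,\eta)$ is \emph{legal} at $s$ if $Z\in H(a)$ and, in the case $H=H_A$, $p$ is OD from $A$ and $a$ in $L(A,\R)$.

Fix a level $\xi$ above $L(A,\R)$. A \emph{procedure} consists of a closure operator and a rule, both definable in $\xi$ from $A$ and the initial state. The rule turns a state and a sequence of legal moves into a sequence of states, called the \emph{run}. We require:
\begin{itemize}
\item[(P1)] a move $(a,\eta)$ is used only through one of its sets of reals, and the effect does not depend on which;
\item[(P2)] the part of the run after a state depends only on that state and the later moves;
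\item[(P3)] changing the presentation changes neither $H(a)$ nor the effect of $(a,\eta)$, provided $L[a]$ contains reductions between the two presentations.
\end{itemize}
An \emph{event} is a definable rule, subject to the same requirements, which watches the run after a state $s$. It may stop at some stage and return a subset of $\nu(s)$, its \emph{outcome}.

Let $\Th$ be the theory of $\xi$ with $A$ and reals as parameters. An extender is \emph{nice} if its length is inaccessible and equals its strength. Iteration trees will use only nice extenders.

\begin{definition}
A \emph{background} for a procedure consists of a countable transitive $M\models ZFC$, a uB strategy $\Sigma$ for countable stacks of normal trees on $M$, an initial state coded by a real in $M$, and $a,\kappa\in M$, such that:
\begin{enumerate}
\item There is a tree in $M$ whose image in each $\Sigma$-iterate $M'$ projects to $\Th\cap M'[g]$ in $M'[g]$, for all $g$ generic for a poset of size at most the image of $\kappa$. Moreover $(\HC^{M'[g]},\in,\Th\cap M'[g])\prec(\HC,\in,\Th)$.
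\item $\alpha<\omega_1^M$, $a\subseteq\kappa$, and $V^M_\delta=L_\delta[a]$ for all $M$-inaccessible $\delta\le\kappa$.
\item $\kappa$ is the critical point of a nice extender of $M$ and a limit of $H$-Woodins. Here $\delta$ is \emph{$H$-Woodin} if $V_\delta^M=L_\delta[a]$ and $\delta$ is Woodin in $H(a\cap\delta)$.
\end{enumerate}
For $\zeta<\kappa$, let $\delta_\zeta$ be the least $H$-Woodin above $\eta_\zeta=\sup_{\iota<\zeta}\delta_\iota$. The \emph{run of $M$} is the run on the moves $(a\cap\delta_\zeta,\delta_\zeta)$.
\end{definition}

By clause 1, $M$ and its iterates compute $H$, their runs and all events correctly. The same clause shows that each position has rank below the next inaccessible of $M$, so the moves are legal. Iterates of backgrounds are backgrounds.

\begin{lemma}\label{exist}
Every procedure has a background with any given initial state.
\end{lemma}
\begin{proof}
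We use a theorem of Woodin \cite[\S10]{DMT}. For every uB set $B$ and real $x$ there is a countable transitive $M\ni x$ with a Woodin cardinal $\delta$, a uB iteration strategy, and a pair of trees whose images project to $B$ and its complement in all extensions of iterates by posets of size at most the image of $\delta$. Apply this to a set $B$ coding $\Th$ and the digits of Skolem functions for $(\HC,\in,\Th)$. This gives clause 1. Choose $a\subseteq\delta$ coding $V_\delta^M$ as in clause 2.

Let $\bar M$ be the collapse of a hull, taken in $M$, which contains $a$ and the trees and meets $\delta$ in an ordinal $\bar\delta$. The $\Col(\omega,\bar\delta)$-extensions of $\bar M$ are closed under the Skolem functions. So $\bar M$ contains every subset of $\bar\delta$ in $H(a\cap\bar\delta)$, and $\bar\delta$ is $H$-Woodin. The $H$-Woodins are therefore unbounded in $\delta$, and since $\delta$ is Woodin some $\kappa<\delta$ satisfies clause 3.
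\end{proof}

\begin{lemma}\label{cone}
Let $M$ be a background, let $\delta$ be its least $H$-Woodin above $\eta<\kappa$, and let $x$ be a real with $M\in\HC^{H(x)}$. There is a $\Sigma$-iteration $i:M\to M'$ with critical point above $\eta$ such that $(i(a\cap\delta),i(\delta))$ is equivalent to $x^+$.
\end{lemma}
\begin{proof}
Build the usual tree $\T$ for making $x$ generic for the extender algebra \cite[\S7.2]{Out}. At each step, use the least extender below the image of $\delta$ which has critical point above $\eta$, coheres with the image of $a$, and induces an axiom that $x$ violates.

Suppose $a'\in H(x)$ codes a rank initial segment $V_{\delta'}$ of an iterate, $\delta'$ is Woodin in $H(a')$, and $x$ satisfies all the axioms induced below $\delta'$. Then $x$ is generic over $H(a')$ for a $\delta'$-c.c.\ algebra. By (C2) and (C3), $H(a')[x]=H(x)$. Hence
\begin{equation}\label{unc}
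\delta'\text{ is uncountable in }H(x).
\end{equation}

We show by induction that $\T\rest\zeta\in H(x)$ for $\zeta\le\omega_1^{H(x)}$. By \eqref{unc}, the process does not stop at a stage below $\omega_1^{H(x)}$. At a limit stage $\zeta$, let $\delta'=\delta(\T\rest\zeta)$ and let $a'$ be the common part of the images of $a$.

Suppose $\delta'$ is not Woodin in $H(a')$, and let $f\in H(a')$ be the least witness. The model along the branch chosen by $\Sigma$ contains $f$, since it computes $H$ correctly. By the uniqueness theorem \cite[Theorem 2.2]{MS}, no other cofinal branch has $f$ in its wellfounded part. By absoluteness the branch is in $H(x)$, and by (C3) the recursion can be carried out there.

For $\zeta<\omega_1^{H(x)}$ this case always occurs, by \eqref{unc}. For $\zeta=\omega_1^{H(x)}$ it cannot occur, since in $H(x)$ a genericity iteration of a countable model cannot have length $\omega_1+1$. So at this stage $\delta'=\omega_1^{H(x)}$ is Woodin in $H(a')$. Let $i$ be the embedding along the branch chosen by $\Sigma$. Then $\eta<\delta'\le i(\delta)$, and the minimality of $\delta$ gives $\delta'=i(\delta)$. Finally, $H(x)$ is an extension of $H(a')$ by a poset of size $\delta'$. So a $\Col(\omega,\delta')$-extension of $H(x)$ is also one of $H(a')$.
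\end{proof}

\begin{lemma}\label{term}
Let $\langle M_\zeta,i_{\zeta,\zeta'}:\zeta\le\zeta'<\omega_1\rangle$ be a continuous elementary system of countable transitive models. Let $\langle\eta_\zeta\rangle$ be continuous and strictly increasing, with $i_{\zeta,\zeta'}$ the identity on $\eta_\zeta+1$. Then for each ordinal $\beta\in M_0$ there is $\zeta$ with $i_{0,\zeta}(\beta)\le\eta_\zeta$.
\end{lemma}
\begin{proof}
Say that $\beta\in M_\zeta$ \emph{escapes} if $i_{\zeta,\zeta'}(\beta)>\eta_{\zeta'}$ for all $\zeta'\geq\zeta$. Suppose some ordinal escapes, and let $\beta_\zeta$ be the least escaping ordinal of $M_\zeta$. The models are wellfounded, so from some point on $i_{\zeta,\zeta'}(\beta_\zeta)=\beta_{\zeta'}$. Each smaller ordinal is eventually at most some $\eta_\iota$, and is fixed afterwards. The models are countable, so there is a limit $\zeta$ such that this happens before stage $\zeta$ to every ordinal below every earlier $\beta_\iota$. Then $\beta_\zeta\le\eta_\zeta$, a contradiction.
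\end{proof}

We \emph{steer} a background by applying Lemma \ref{cone} to its moves one after another, taking direct limits at limit steps. At step $\zeta$ we may use any real $x_\zeta$ which codes the current iterate and the current state. Earlier moves are not disturbed, so by (P1) the run of the iterate is the run on the moves $x_\zeta^+$. By Lemma \ref{term}, steering reaches the image of any given stage of the run of $M$ in countably many steps.

When all the moves of an iterate have been used, we may \emph{stretch} it by applying a nice extender whose critical point is the image of $\kappa$. This keeps the old moves and supplies new ones. We never apply Lemma \ref{term} to a model that is being stretched.

\begin{lemma}\label{canon}
Fix a procedure, an event, and a level $L$ above $\xi$. There is a partial function $\Out$ on states, OD in $L$, with the following property. If the run of a background with strategy in $L$ passes through $s$, and the event then occurs with outcome $b$, then $\Out(s)=b$.
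\end{lemma}
\begin{proof}
Let $\Out(s)=b$ if some background with strategy in $L$, for some presentation, yields $b$ in this way. This definition uses only ordinal parameters, which specify $\xi$ and the Wadge degree of $A$. We must show that $b$ is unique.

Given two such backgrounds, steer both from the state $s$ on. Use the same reals on both sides, each computing reductions between the two presentations. By (P1)--(P3), the two runs after $s$ agree. By Lemma \ref{term}, one side reaches the image of its event. The event then occurs on both sides, with the same outcome. The embeddings fix subsets of $\nu(s)$, so the original outcomes were equal.
\end{proof}

\subsection{Hulls of the universe}

We shall run our procedures in $V$ with $H_p$ in place of $H_p^\xi$. The next lemma relates such runs to the runs of backgrounds. Let $V_\theta$ be a sufficiently elementary substructure of $V$. Given $\pi:N\to V_\theta$, an embedding $i:N\to N'$ is \emph{realizable} if $\pi=\pi'\circ i$ for some elementary $\pi':N'\to V_\theta$. In a chain of embeddings we choose commuting realizations, so direct limits are realizable.

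\begin{lemma}\label{hull}
Let $z\in V_\theta$. There are a countable transitive $N$, an elementary $\pi:N\to V_\theta$ with $z,A\in\mathrm{ran}(\pi)$, an $N$-generic $g\subseteq\Col(\omega,\gamma)$ for some $\gamma\in N$, and a level $\xi$ above $L(A,\R)$, with the following property. Let $i:N\to N'$ be realizable with critical point above $\gamma$, or the identity, and let $N''$ be a generic extension of $N'[g]$. Then:
\begin{enumerate}
\item $N''$ is correct about the theory of $L(A,\R)$, and it believes exactly those facts about its reals which have rank below $\xi$;
\item in ranks below its height, its versions of $H_p(Z)$ and $H_A(a)$ agree with $H^\xi_p(Z)$ and $H_A(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider all countable hulls containing $z$ and $A$. The collapse of a tree projects into the projection of the tree. So by (F1) and (F2), generic extensions of their collapses are correct about $L(A,\R)$ and believe only true facts.

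Suppose one of these extensions denies a true fact. Choose $N$, $g$ and such a fact so that its rank $\xi$ is least. Then $\xi$ is above $L(A,\R)$. By minimality, $N''$ believes all facts of rank below $\xi$. Since $i$ lifts to $N[g]$, $N''$ still denies the chosen fact. So if $N''$ believes another fact, it believes that this one appears at a level by which the chosen one has not appeared. That statement is itself a fact, and hence is true. This proves clause 1.

Suppose instead that no true fact is ever denied. Then club many hulls are generically correct, so the trees of (F2) have absolute complements \cite{FMW}. The set of true facts is therefore uB, and it extends to the set of true facts of $D_\lambda$ for closed $\lambda$. By (F3), some level contains witnesses for all of its members. By (F2), relativized to this uB set, such a level exists in $V$. Let $\xi$ be any larger level.

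For clause 2 it is enough to compare the subsets of an ordinal $\eta$. The statement that $b$ is the $\beta$th subset of $\eta$ in $H_p(Z)$ is a fact about codes for the objects involved. So the list computed in $N''$ is an initial segment of the list in $H^\xi_p(Z)$. If it has length $\beta$, then a collapse of $N''$ denies the fact that a $\beta$th subset exists. By clause 1 there is none in $H_p^\xi(Z)$. The argument for $H_A$ is the same.
\end{proof}

We use the following results on iterating $N$. By Martin and Steel \cite[Theorem 3.12]{MS}, a countable normal tree on $N$ has a realizable cofinal branch or a realizable last model, provided its branches at earlier limits were the only realizable ones. In the latter case its one-step normal extensions are realizable too. So the proof of Lemma \ref{cone} applies to $N$ and $H_A$, with realizable branches in place of $\Sigma$. Thus $N$ can be steered. It can also be stretched, since ultrapowers by its extenders are realizable.

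By Neeman's genericity iteration \cite[\S7]{Ne} and the same theorem, we also have:
\begin{itemize}
\item[(N)] If $\delta$ is Woodin in $N$, $\gamma\le\eta<\delta$, and $x$ is a real, then there is a realizable $i:N\to N'$ with critical point above $\eta$ such that $x$ lies in a $\Col(\omega,i(\delta))$-extension of $N'[g]$.
\end{itemize}
It follows that $H_p^\xi$ is a closure operator. Indeed, each instance of (C1)--(C3) concerns countably many countable objects. By (N) they lie in some $N''$, which believes that instance for $H_p$, and Lemma \ref{hull} applies.

\subsection{Predicted extenders}

We now define the \emph{first procedure}. Its closure operator is $H_A$ and its initial state is $(\emptyset,(\emptyset,\{\alpha\}))$. It ends when the parameter has length $1+\alpha$.

Suppose $Z=(X,c)$, $\kappa=\sup c$, and $Y$ is a set of ordinals. Put
\[
X^Y=X\cup\{\kappa+\beta:\beta\in Y\},\qquad Z^Y=(X^Y,c\cup\{\nu\}),
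\]
where $\nu$ is the least ordinal above $\kappa+\sup Y$ closed under G\"odel pairing. An \emph{operator} is a set $F$ of codes for pairs $(Z,\beta)$ with $\beta<\nu(Z)$, in which membership does not depend on the code. We write $F(Z)$ for the corresponding subset of $\nu(Z)$.

\medskip\noindent\emph{Moves.} Let $(p,Z)$ be the current state and let $\sigma$ be a set of reals of the move. Record the family $\tau$ of all sets $A^u$, for $u\in\sigma$, which are OD from $p$ in $L(A,\R)$. Let $\PP$ be the Vop\v enka poset of nonempty subsets of $\sigma$ which are OD from $p,Z,\sigma$ in $L(A,\R)$, copied onto an ordinal. Let $Y$ canonically code $\PP$ and its standard name for a real. The next state is $(p,Z^Y)$.

By the 0--1 law, $\tau$ and $Y$ do not depend on $\sigma$. By Vop\v enka's theorem, each $z\in\sigma$ lies in a $\PP$-generic extension of $H_p(Z^Y)$.

\medskip\noindent\emph{Limits.} Let $Z=(X,c)$ be the union of the earlier positions, and let $\kappa=\sup c$. If the parameters are not eventually constant, pass to their union and the position $(X,c\cup\{\kappa\})$.

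Otherwise call the stage a \emph{test}. Let $p$ be the eventual parameter, and let $t$ consist of the sets which belong to $\tau$ for all sufficiently late moves. An operator $F$ \emph{predicts} $b\subseteq\kappa$ if $b\cap\nu=F(Z\rest\nu)$ for all sufficiently large $\nu\in c$. Consider the following statements.
\begin{itemize}
\item[(T1)] Every $b\subseteq\kappa$ in $H^\xi_{\pt}(Z)$ is predicted by an operator in $t$.
\item[(T2)] For every $F\in t$ there are $\nu\in c$, a poset $\PP\in H_p(Z\rest\nu)$ on an ordinal at most $\nu$, and a real $z$ in a $\PP$-generic extension of $H_p(Z\rest \nu)$, such that $F$ and its complement have semiscales whose prewellorders are $z$-sections of members of $t$.
\end{itemize}

If (T1) fails, pass to $(p,Z^\emptyset)$. Suppose it holds. A predicted set is OD from $p$ and $Z$, so $H^\xi_\pt(Z)$ and $H_p(Z)$ have the same subsets of $\kappa$. Let $\h$ be the $H_{\kappa^+}$ of $H_p(Z)$, and let $F_b$ be the least operator in $t$ predicting $b$. For a set of ordinals $Y$, define $E_Y$ by
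\[
(d,b)\in E_Y\iff d\in F_b(Z^Y)\qquad(d<\nu(Z^Y),\ b\in\pow(\kappa)\cap\h),
\]
where finite sets of ordinals are identified with their G\"odel codes. Call $Y$ \emph{good} if $E_Y$ is a $(\kappa,\nu(Z^Y))$-extender over $\h$ with wellfounded ultrapower, and its embedding $j$ satisfies $j(X)\cap\nu(Z^Y)=X^Y$. Otherwise $Y$ is \emph{bad}.

If $H^\xi_\pt(Z)$ contains a bad $Y$, pass to $(p,Z^Y)$ for the least one. If it does not, \emph{promote} $\kappa$ by passing to $(\pt,(X,c\cup\{\mu\}))$. Here $\mu$ is the least ordinal above $\kappa$ which bounds both the order type of $t$ and the size of $\h$ in $H_p(Z)$.

\medskip
This completes the definition, and (P1)--(P3) are immediate. A run is \emph{full} if
\[
\pow(\nu(s))\cap H^\xi(s')\subseteq H^\xi(s)\quad\text{whenever $s$ precedes $s'$.}
\]
It is \emph{successful} if it is full, all its tests satisfy (T1) and (T2), and it ends.

\begin{lemma}\label{success}
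The run of every background for the first procedure is successful.
\end{lemma}
\begin{proof}
Let $M$ be a background, and let $L$ be a level above $\xi$ containing its strategy.

\emph{Fullness.} Consider the event which, starting from $s$, stops at the first $s'$ violating the displayed inclusion and returns the least offending set $b$. If it occurs, then $b=\Out(s)$ by Lemma \ref{canon}. So $b\in H(s)$. But the parameter of $s$ is short, so $H(s)=H^\xi(s)$, a contradiction.

\emph{(T1).} Consider the event which, starting from $s$, stops at the first test violating (T1) and returns $b\cap\nu(s)$, where $b$ is the least set that is not predicted. For short $p$, the operator $F^p(Z)=\Out(p,Z)$, taken to be empty where $\Out$ is undefined, is OD from $p$ in $L$. By ampleness it is Wadge reducible to $A$ and OD from $p$ in $L(A,\R)$.

Suppose (T1) fails in the run of $M$. Steer $M$ up to the image of the first failure, using reals which compute a reduction of $F^p$ to $A$ for the current $p$. At the first failure in the resulting iterate, $F^p\in t$. The iterate is a background with strategy in $L$. So Lemma \ref{canon} gives $b\cap\nu=F^p(Z\rest\nu)$ for all sufficiently large $\nu\in c$. Thus $b$ is predicted after all.

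\emph{(T2).} Suppose it fails, and steer $M$ up to the image of the first failure. Let each real compute all the earlier ones. Let it also compute, for each member of an earlier $\tau$ and for its complement, a real $z$ and codes for sets as in clause 2 of Definition \ref{ample}. Any $F\in t$ belongs to some $\tau$ recorded with the eventual parameter. The next move has the corresponding $z$ in one of its sets of reals, so it supplies $\PP$. The sets whose sections form the semiscales belong to every later $\tau$, and hence to $t$. So (T2) holds, a contradiction.

\emph{The run ends.} Suppose not. Let $\kappa$ be the distinguished cardinal of $M$, and let $j:M\to M'$ be the ultrapower by a nice extender with critical point $\kappa$. There are fewer than $\kappa$ promotions in the run of $M$, so none occurs after some stage below $\kappa$. The run of $M'$ extends that of $M$, and by elementarity it has no promotion at stage $\kappa$. This stage is a test, and its position $Z=(X,c)$ belongs to $M$ and has $\sup c=\kappa$. Since $M'$ is a background, (T1) holds there. So the procedure appends a bad $Y$. Writing $\nu=\nu(Z^Y)$, we have $\nu\in j(c)$ and $j(Z)\rest\nu=Z^Y$.

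Let $b\in\pow(\kappa)\cap\h$, and note that $\h\in M$. The operator $F_b$ belongs to the family $\tau$ of some move below $\kappa$. So $F_b=A^u$ for a real $u\in M[g]$, where $g$ is generic for a poset of size less than $\kappa$. For some $\nu_0<\kappa$, the model $M[g]$ sees that
\[
b\cap\nu'=A^u(Z\rest\nu')\quad\text{for all }\nu'\in c\setminus\nu_0 .
\]
The embedding $j$ lifts to $M[g]$ and fixes $u$ and $\nu_0$, and $M'[g]$ is correct about $A$. Hence $j(b)\cap\nu=F_b(Z^Y)$. So $E_Y$ is the extender derived from $j\rest\h$. Also $j(X)\cap\nu=X^Y$. Thus $Y$ is good, a contradiction.
\end{proof}

We now run the first procedure in $V$, with $H$ in place of $H^\xi$ throughout. The data are an ordinal $\eta$ and a pair $a,\kappa$ with $\kappa>\eta$. They must satisfy clauses 2 and 3 in the definition of a background, for $V$ and $H_A$, in ranks above $\eta$. The moves come from the successive $H_A$-Woodins above $\eta$. By the argument of Lemma \ref{exist}, any $a$ coding $V_\delta$ in this way, for a Woodin $\delta>\eta$, has a suitable $\kappa<\delta$.

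The statements ``there is a bad $Y$ in $H_\pt(Z)$'' and ``$Y$ is the least one'' are facts. So they do not depend on the collapse used to interpret them, and the least bad $Y$ is countable as soon as the preceding run is. In particular the moves are legal.

\begin{lemma}\label{first}
For all sufficiently large $\eta$, every such run of $V$ is successful.
\end{lemma}
\begin{proof}
Suppose not, and take $N,\gamma,\xi$ from Lemma \ref{hull}. In $N$, choose data with $\eta>\gamma$ whose run is not successful. By Lemma \ref{hull} and the preceding paragraph, each realizable iterate of $N$ above $\gamma$ computes, as its run, the true run of the level $\xi$ procedure on its moves. It also evaluates success correctly for that procedure.

Let $M$ be a background for the level $\xi$ procedure. Steer $M$ and $N$ with the same reals, stretching $N$ whenever its moves are used up. By Lemmas \ref{term} and \ref{success}, we reach the end of the run of an iterate of $M$. The corresponding iterate of $N$ has the same successful run. This contradicts elementarity.
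\end{proof}

\subsection{Adding Woodin cardinals}

Fix a successful run of $V$, and let $s_0=(p,Z_0)$ be its last state. The parameter $p$ stays fixed in this subsection.

A \emph{block} over $Z=(X,c)$ is a position $Z'=(X',c\cup\{\delta\})$ such that $\delta>\nu(Z)$, $X'\cap\nu(Z)=X$, and $\delta$ is Woodin in $H_p(Z')$. The \emph{second procedure} has closure operator $H_p$. Given a move with set of reals $\sigma$, it passes to the shortest block over $Z$ in $H_p(Z,\sigma)$, taking the least one of that length. If there is no block, it leaves the state unchanged. At limits it takes the union and adds $\sup c$ to $c$. Property (P1) follows from the 0--1 law in $D_\lambda$, and (P2) and (P3) are clear.

For $\xi$ as in Lemma \ref{hull}, the level $\xi$ version uses $H^\xi_p$ in place of $H_p$ throughout. It inherits (P1) by (N), just as $H_p^\xi$ inherited (C1)--(C3).

In $V$, a Woodin cardinal $\delta$ with $Z\in V_\delta$ gives the move $y^+$, where $y$ is the real coding $V_{\delta+1}$ obtained from a $\Col(\omega,V_{\delta+1})$-generic. Finite changes of the generic do not change $H_p(y)$, so the effect of this move is determined in $V$. A \emph{proper run} from $s$ is the run given by a sequence of such Woodin cardinals, each above the supremum of the earlier ones, in which every move produces a block.

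\begin{lemma}\label{block}
For every position $Z$, arbitrarily large Woodin cardinals produce a block over $Z$.
\end{lemma}
\begin{proof}
Work in $D_\lambda$ for a large closed $\lambda$. By (F4) there is a set of ordinals $S$, OD from $p$, such that $H_p(b)\subseteq L[S,b]$ for all countable sets of ordinals $b$. By a theorem of Woodin \cite[\S5]{KW}, there is a real $z$ coding $Z$ such that for all $x\ge_Tz$,
\[
\delta_x=\omega_2^{L[S,x]}\text{ is Woodin in }K_x=\HOD^{L[S,x]}_{S,Z}.
\]
For all sufficiently large Woodin $\delta<\lambda$, the move given by $\delta$ has a set of reals $\sigma$ containing $z$. Let $x$ code an enumeration of $\sigma$ which is generic over $L(S,\sigma)$. By homogeneity, $K_x$ depends only on $S$, $Z$ and $\sigma$.

Extend $Z$ to a position $Z'$ of length $\delta_x$ by appending the least subset of $\delta_x$ in $K_x$ which codes $V_{\delta_x}^{K_x}$. Then $Z'\in H_p(Z,\sigma)$ and
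\[
V_{\delta_x}^{K_x}\subseteq H_p(Z')\subseteq L[S,Z']\subseteq K_x .
\]
So $\delta_x$ is Woodin in $H_p(Z')$.
\end{proof}

Suppose a proper run from $s$ reaches a state $s'$ with $\pow(\nu(s))\cap H(s')\not\subseteq H(s)$. Its \emph{defect} is the least offending set at the first such $s'$.

\begin{lemma}\label{defect}
No set is the defect of proper runs from $s$ whose first Woodin cardinals are arbitrarily large.
\end{lemma}
\begin{proof}
Suppose $b$ is such a set. After a collapse we may assume that $s$ is coded by a real. This does not affect moves given by larger Woodin cardinals, whose generics absorb the collapse. Apply Lemma \ref{hull} with $b$ and a code for $s$ in the hull. In $N$, choose a proper run from $s$ with defect $b$ whose Woodin cardinals lie above $\gamma$. Let $M$ be a background for the level $\xi$ version of the second procedure, with initial state $s$.

We iterate $M$ and $N$ together. At each step, stretch the current iterate of $M$ if its moves are used up, and let $x$ code it and the current state. Apply (N) at the next Woodin cardinal $\delta$ of the run on the $N$-side, above all the earlier ones. We obtain $N'$ and a generic $h$ with $x\in N'[g][h]$. Absorb $g$ and $h$ into a generic collapse of the image of $V_{\delta+1}$. The resulting code $y$ satisfies $x\in L[y]$. By Lemma \ref{hull}, the next state of the run of $N'$ is the true level $\xi$ effect of $y^+$. Now use Lemma \ref{cone} to make the next move on the $M$-side equivalent to $y^+$.

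The two runs agree. By Lemma \ref{term} applied to the $N$-side, we reach the stage at which the defect $b$ appears. So the run of an iterate of $M$, stretched once more if necessary, has the event ``first defect, computed with $H^\xi$'' with outcome $b$. By Lemma \ref{canon}, $b$ is OD from $s$ in some level. Thus $b\in H(s)$, which contradicts the definition of a defect.
\end{proof}

\subsection{The model}

There are only set many possible defects for a state $s$. So by Lemma \ref{defect} there is a least ordinal $\beta(s)$ such that no proper run from $s$ starting above $\beta(s)$ has a defect. Define a proper run of length $\mathrm{Ord}$ from $s_0$ as follows. At the state $s$, use the least Woodin cardinal which lies above $\beta(s)$ and above the supremum of the earlier ones, and which produces a block. It exists by Lemma \ref{block}.

Let $W$ be the union of the inner models $H(s)$, for $s$ in either of our two runs. These models increase along the runs. The first run is full and no tail of the second has a defect, so
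\begin{equation}\label{full}
\pow(\nu(s))\cap W\subseteq H(s)\quad\text{for every state $s$ of either run.}
\end{equation}

If the position of $s$ is a block of length $\delta$, then \eqref{full} gives $V_{\delta+1}\cap W=V_{\delta+1}\cap H(s)$. So $W$ is almost universal. It is closed under the G\"odel operations and each of its sets is wellorderable in it, so $W\models ZFC$. Each such $\delta$ is Woodin in $W$.

The first run promotes $1+\alpha$ ordinals, all above $\alpha$. Fix one of them, $\kappa$, and let $p$, $t$, $Z=(X,c)$, $\h$ and $\mu$ now denote the objects of that test.

\begin{lemma}\label{good}
Every set of ordinals $Y\in W$ is good.
\end{lemma}
\begin{proof}
Work in a collapse in which everything under discussion is countable. Let
\[
K=\HOD^{L(A,\R)}_{\pt,Z,Y}.
\]
Then $K\cap\HC\subseteq W$. Moreover $\h$, $E_Y$ and the sequence $\langle F(Z^Y):F\in t\text{ an operator}\rangle$ belong to $K$, where we identify $t$ with its order type.

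Let $F$ be a member of $t$ or the complement of one, and let $z$ be a real. Consider the norms on $F$ whose prewellorders are $z$-sections of members of $t$. Let $R(F,z)$ record which finite patterns of digits and norm values are realized by members of $F$. By (F4), $R(F,z)$ is computed in $K[z]$, uniformly in $F$ and $z$, from a single set $C\in K$. Given a surjection $e:\omega\to t$, we can read off from $R(F,z)$ the tree $S(F,z,e)$ of these norms, listed according to $e$. If the norms include a semiscale, this tree projects to $F$.

In $K$, take an elementary submodel of a large rank which has size $|\mu|$ and includes $\mu$. Let it contain $C$, $Y$, $Z$, $\h$, the map $b\mapsto F_b$ and the sequence displayed above. Let $\pi:\bar K\to K$ be the inverse of its collapse, and let $\pi(\bar Y)=Y$. We claim that
\begin{equation}\label{cond}
\pi^{-1}(F(Z^Y))=F(Z^{\bar Y})\quad\text{for every operator }F\in t.
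\end{equation}

Take $\nu$, $\PP$ and $z$ from (T2), and let $G$ be the generic filter giving $z$. By \eqref{full}, every subset of $\PP$ in $K$ lies in $H_p(Z\rest\nu)$. So $G$ is $K$-generic. Let $e:\omega\to t$ be generic over $K[G]$. Both posets lie pointwise in the hull, so $\pi$ lifts to $\bar K[G][e]\to K[G][e]$. The tree $S=S(F,z,e)$ is the image of a tree $\bar S$, and the projection of $\bar S$ is contained in the projection $F$ of $S$.

Suppose $\pi(\beta)\in F(Z^Y)$. Then $K[G][e]$ believes that the generic code for $(Z^Y,\pi(\beta))$ is in the projection of $S$. By elementarity, a generic code for $(Z^{\bar Y},\beta)$ is in the projection of $\bar S$. So $\beta\in F(Z^{\bar Y})$. The same argument for the complement of $F$ completes the proof of \eqref{cond}.

The map $\pi$ is the identity on $\h$, so \eqref{cond} gives $\pi(E_{\bar Y})=E_Y$. Hence $\bar Y$ is bad if $Y$ is bad. But $\bar Y$ is coded by a subset of $\mu$ in $K$. By \eqref{full}, applied to the state produced by the promotion, $\bar Y\in H_\pt(Z)$. Since $\kappa$ was promoted, $\bar Y$ is good.
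\end{proof}

\begin{proof}[Proof of Theorem \ref{sec1}]
We show that each promoted $\kappa$ is strong in $W$. By \eqref{full} and (T1), $\h$ is the $H_{\kappa^+}$ of $W$. Given $\eta$, let $Y\in W$ be a set of ordinals coding $V_\eta^W$. Then $E_Y\in W$, and by Lemma \ref{good} it is an extender over $W$ with critical point $\kappa$.

An infinite descending sequence in $\mathrm{Ult}(W,E_Y)$ would be witnessed in $W$, and then, by a hull of size $\kappa$, by functions in $\h$. So this ultrapower is wellfounded. It contains $j(X)\cap\nu(Z^Y)=X^Y$, and therefore contains $Y$ and $V_\eta^W$. Thus $\kappa$ is strong in $W$.

Finally, suppose $V=V_0[g_0]$ with $g_0\subseteq\Col(\omega,\gamma)$. In the first run, take $a$ to be the join of $g_0$ with a set $a_0\in V_0$ coding a rank initial segment of $V_0$. For each move $(a\cap\delta,\delta)$ of that run, $L[a\cap\delta]$ contains all the reals of $V$. By (P3), neither a change of presentation nor a finite change of $g_0$ affects the run. The Wadge degree of $A$ is definable, and the second run is defined from the last state of the first. By homogeneity, $W$ is contained in $V_0$ and is definable there.
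\end{proof}

\section{Wilson's question along the Solovay sequence}

For an ordinal $\alpha$, let $S_\alpha$ be the class of limits $\lambda>\alpha$ of Woodin cardinals such that $D_\lambda\models\theta_\alpha<\Theta$. Wilson asked whether the stationarity of $S_0$ yields an inner model with a proper class of Woodin cardinals and a strong cardinal, and Sargsyan \cite{Sa} showed that it does. His theorem is the case $\alpha=0$ of the following.

\begin{theorem}\label{main}
Suppose there is a proper class of Woodin cardinals and $S_\alpha$ contains a closed cardinal. This holds in particular if $S_\alpha$ is stationary. Then there is an inner model of ZFC with a proper class of Woodin cardinals and a set of strong cardinals above $\alpha$ of order type $1+\alpha$.
\end{theorem}
\begin{proof}
We use the following theorem of Martin and Woodin (see \cite[\S3]{Ja}, \cite{La2} and \cite{Wi}). Assume $AD^+$, $\beta<\omega_1$ and $\theta_\beta<\Theta$. Then the sets of Wadge rank $\theta_\beta$ are Suslin and co-Suslin, and every set of Wadge rank below $\theta_\beta$ has a scale whose prewellorders have Wadge rank below $\theta_\beta$.

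Let $\lambda\in S_\alpha$ be closed. A set of Wadge rank $\theta_\alpha$ in $D_\lambda$ belongs to $\Hom^*$. So it is the extension of a uB set in some $V[g_0]$, where $g_0\subseteq\Col(\omega,\gamma)$ and $\alpha\le\gamma<\lambda$. Enlarge that set to a presentation $A$. By Theorem \ref{sec1} it is enough to show that $A$ is $\alpha$-ample. By (F1)--(F3) we may check this in $D_\lambda$, where we now work.

For a parameter $p$, let $\theta(p)$ be the supremum of the Wadge ranks of the sets which are OD from $p$ and a real. It lies on the Solovay sequence, and these sets are exactly the sets of Wadge rank below $\theta(p)$. A countable join of sets of rank below $\theta_\beta$ has rank at most $\theta_\beta$. By induction on the length $\ell$ of $p$, it follows that $\theta(p)\le\theta_\ell$ for finite $\ell$, and $\theta(p)\le\theta_{\ell+1}$ for infinite $\ell$. So $\theta(p)\le\theta_\alpha$ whenever $p$ is short.

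Let $p$ be short and let $F$ be OD from $p$. Then $F$ is Wadge reducible to $A$. To see that it is OD from $p$ in $L(A,\R)$, we use Martin's argument on countable approximations (see \cite{Env}). For a Turing degree $d$, the statement that some set OD from $p$ agrees with $F$ on the reals recursive in $d$ is $\Sigma^2_1$ in $p$ and a real. So it has a witness of Wadge rank below $\theta(p)$. Hence $F$ agrees on these reals with a set which is OD from $p$ in $L(A,\R)$. Let $F_d$ be the least such set.

In $L(A,\R)$, compare any two sets $F$, $F'$ that have such approximations by comparing $F_d$ with $F'_d$ on a cone of degrees. This is a wellorder definable from $p$. So $F$ is OD from $p$ in $L(A,\R)$, which proves clause 1 of Definition \ref{ample}.

By the theorem quoted above, $F$ has a scale whose prewellorders have Wadge rank below $\theta(p)$. All of them are OD from $p$ and a single real $z$. So they are $z$-sections of sets that are OD from $p$. Together with clause 1, this proves clause 2.
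\end{proof}

\begin{corollary}
For each $\alpha\le\omega$, the following theories are equiconsistent.
\begin{enumerate}
\item ZFC $+$ ``$S_\alpha$ is stationary''.
\item ZFC $+$ ``there are a proper class of Woodin cardinals and $1+\alpha$ strong cardinals''.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main} gives one direction. The other is due to Woodin, and we recall how it follows from \cite[\S9]{DMT}. Let $\lambda$ be a limit of Woodin cardinals above the given strong cardinals, and let $\kappa$ be one of them. Suppose $B\in\Hom^*$ is represented in an extension by a poset of size less than $\kappa$. Woodin showed that the universal $\Sigma^2_1(B)$ set of $D_\lambda$ is then in $\Hom^*$, and is represented after collapsing $2^{2^\kappa}$.

In that extension its complement has a ${<}\lambda$-uB scale. The scale uniformizes the relation ``$y$ is not OD from $B$ and $x$'', so it is not OD from $B$ and a real. Starting with $B=\emptyset$, the first $n+1$ strong cardinals therefore yield a set of Wadge rank at least $\theta_n$. If $\alpha=\omega$, collapse the supremum of the strong cardinals and take the join of these sets. Thus $S_\alpha$ contains all sufficiently large limits of Woodin cardinals.
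\end{proof}

Our argument fixes one uB set $A$ above all the members of the Solovay sequence that it converts into strong cardinals. For that reason it does not answer the following.

\begin{question}\label{open}
Suppose $D_\lambda\models AD_\R$ for a stationary class of $\lambda$. Is there an inner model with a proper class of Woodin cardinals and a proper class of strong cardinals?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{CK} A.~E. Caicedo and R. Ketchersid. A trichotomy theorem in natural models of $AD^+$. In \emph{Set theory and its applications}, Contemp. Math. 533, 2011.

\bibitem{FMW} Q. Feng, M. Magidor and W.~H. Woodin. Universally Baire sets of reals. In \emph{Set theory of the continuum}, Springer, 1992.

\bibitem{Ja} S. Jackson. Structural consequences of AD. In \emph{Handbook of set theory}, Springer, 2010.

\bibitem{KW} P. Koellner and W.~H. Woodin. Large cardinals from determinacy. In \emph{Handbook of set theory}, Springer, 2010.

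\bibitem{La} P.~B. Larson. \emph{The stationary tower}. Amer. Math. Soc., 2004.

\bibitem{La2} P.~B. Larson. \emph{Extensions of the axiom of determinacy}. Amer. Math. Soc., 2023.

\bibitem{Lav} R. Laver. Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. \emph{Israel J. Math.} 29, 1978.

\bibitem{MS} D.~A. Martin and J.~R. Steel. Iteration trees. \emph{J. Amer. Math. Soc.} 7, 1994.

\bibitem{Mu} S. M\"uller. The consistency strength of determinacy when all sets are universally Baire. arXiv:2106.04244.

\bibitem{Ne} I. Neeman. Determinacy in $L(\R)$. In \emph{Handbook of set theory}, Springer, 2010.

\bibitem{Sa} G. Sargsyan. Translation procedures in descriptive inner model theory. In \emph{Foundations of mathematics}, Contemp. Math. 690, 2017.

\bibitem{TF} J.~R. Steel. A stationary-tower-free proof of the derived model theorem. In \emph{Advances in logic}, Contemp. Math. 425, 2007.

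\bibitem{DMATM} J.~R. Steel. Derived models associated to mice. In \emph{Computational prospects of infinity, Part I}, World Scientific, 2008.

\bibitem{DMT} J.~R. Steel. The derived model theorem. In \emph{Logic Colloquium 2006}, Assoc. Symbol. Logic, 2009.

\bibitem{Out} J.~R. Steel. An outline of inner model theory. In \emph{Handbook of set theory}, Springer, 2010.

\bibitem{StW} J.~R. Steel and W.~H. Woodin. HOD as a core model. In \emph{The Cabal Seminar, Volume III}, Cambridge University Press, 2016.

\bibitem{Tr} N. Trang. \emph{Generalized Solovay measures, the HOD analysis, and the core model induction}. PhD thesis, University of California, Berkeley, 2013.

\bibitem{Env} T.~M. Wilson. The envelope of a pointclass under a local determinacy hypothesis. \emph{Ann. Pure Appl. Logic} 166, 2015.

\bibitem{Wi} T.~M. Wilson. Scales on $\Pi^2_1$ sets. \emph{Math. Res. Lett.} 22, 2015.

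\bibitem{Zhu} Y. Zhu. Realizing an $AD^+$ model as a derived model of a premouse. \emph{Ann. Pure Appl. Logic} 166, 2015.

\end{thebibliography}

\end{document}
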